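# Fermat curves and the solvable Grothendieck conjecture in genus zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamaguchi proved that a hyperbolic curve of genus 0 over a finitely generated field is determined, up to Frobenius twist, by its geometrically 3-step solvable prime-to-$p$ fundamental group. In positive characteristic he assumed a non-isotriviality condition. We give a short proof by counting points on twists of the Fermat curve of degree $q-1$ over $\mathbb F_q$. The proof uses only the 2-step solvable quotient and needs no non-isotriviality condition.

## 1. Introduction

Let $k$ be a field of characteristic $p\ge 0$, finitely generated over its prime field. Let $\bar k$ be an algebraic closure and $G_k=\operatorname{Aut}(\bar k/k)$. When $p=0$, the condition "prime to $p$" is vacuous.

A *curve* over $k$ is a scheme $U=X\setminus E$, where $X$ is a smooth projective geometrically connected curve and $E\subset X$ is finite étale over $k$. The points of $E(\bar k)$ are the *cusps*, and $r$ denotes their number. A curve of genus 0 is hyperbolic if $r\ge3$.

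Let $\Pi^{(m)}(U)$ be the quotient of $\pi_1(U)$ obtained by replacing $\pi_1(U_{\bar k})$ with its maximal $m$-step solvable pro-prime-to-$p$ quotient. If $p>0$, let $U(i)$ be the base change of $U$ along $k\to k$, $z\mapsto z^{p^i}$.

**Theorem.** *Let $U$ and $U'$ be curves over $k$, with $U$ hyperbolic of genus 0, and let $m\ge2$. Suppose that $\Pi^{(m)}(U)$ and $\Pi^{(m)}(U')$ are isomorphic as profinite groups over $G_k$.*

1. *If $p=0$, then $U\cong U'$ over $k$.*
2. *If $p>0$, then $U(i)\cong U'(j)$ over $k$ for some $i,j\ge0$.*

### Previous results

Nakamura treated genus 0 curves over number fields using the full fundamental group [N2]. He also treated $m=2$ for four rational cusps over certain number fields [N1]. Mochizuki treated all hyperbolic curves for $p=0$ and $m\ge5$ [Mo].

The main theorem of Yamaguchi's paper [Y1, Theorem 2.4.1] is the statement above for $m\ge3$. When $p>0$, it also assumes that $X_{\bar k}\setminus S$ is non-isotrivial for every set $S$ of four cusps. In [Y2] he treated affine hyperbolic curves of any genus, non-isotrivial if $p>0$, using tame fundamental groups and $m\ge4$ or $m\ge5$.

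In [Y3] he reached $m=2$ in genus 0 for $r\ge5$, provided that $p=0$, or $k$ is finite, or the curves are non-isotrivial. That paper also treats $r=3$ but leaves $r=4$ open. Its proof reconstructs decomposition groups over finite fields, settles the finite field case, and then uses specialization.

The recent preprint [MG] concerns the same subject. I have not been able to consult its text, so the comparisons here do not cover it, and I claim no priority over it.

### What is new

The contribution is the proof. It retains the weight argument and the final Galois descent of [Y1]. Two uses of the fixed point formula for curves, followed by an elementary specialization argument, replace:

- the study of centralizers in free solvable profinite groups through Blanchfield–Lyndon theory;
- the reconstruction of decomposition groups;
- the rigidity invariants and the accompanying lemmas on radical extensions;
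- the separate argument for cross-ratios that are primitive sixth roots of unity;
- the matching of Frobenius exponents between different sets of four cusps.

No result from anabelian geometry is assumed. With no extra work, the proof covers two cases with $m=2$ that lie outside the main theorems of [Y3]: curves with four cusps, and isotrivial curves over infinite fields.

The idea is that a lift $g$ of a Frobenius element behaves like an $\mathbb F_q$-point of $U$: it assigns a value in $\mathbb F_q^\times$ to each unit, multiplicatively. The trace of $g$ on the Tate module of a Fermat curve tells us whether the values of $t$ and $1-t$ add up to $1$. This forces an isomorphism of fundamental groups to respect addition.

Several ideas come from earlier work. The use of weights, cross-ratios and descent is Nakamura's [N1, N2]. Detecting rational points by the trace formula is Tamagawa's idea [T]. The link between Fermat curves and metabelian fundamental groups goes back to Ihara [I]. Booher and Voloch [BV] use related point counts to recover curves from $L$-functions. The preservation of inertia in Lemma 2 is known [Y2, Proposition 1.12]. The passage from finite fields to a single power of Frobenius in §5 is an elementary case of a rigidity principle of Stix [S].

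## 2. Notation and standard facts

Dividing by the second derived subgroup of the geometric part, we may assume that $m=2$.

Let $L$ be the maximal Galois extension of $\bar k(X)$ that is unramified over $U$ and has metabelian pro-prime-to-$p$ Galois group. Put
$$
\Pi=\Pi^{(2)}(U)=\operatorname{Aut}(L/k(X)),\qquad \Delta=\operatorname{Gal}(L/\bar k(X)),\qquad A=\Delta^{\rm ab}.
$$
Primed symbols refer to $U'$. Fix an isomorphism $\alpha:\Pi\to\Pi'$ over $G_k$.

Let $\Lambda=\prod_{\ell\ne p}\mathbb Z_\ell$, and let $\chi:\Pi\to G_k\to\Lambda^\times$ be the cyclotomic character. Fix compatible primitive $n$-th roots of unity $\zeta_n\in\bar k$ for $n$ prime to $p$.

We use basic commutative algebra and the following classical facts. For (J), (W) and (L), see [Mi].

**(K) Kummer theory.** Suppose that $X$ has genus 0. For $n$ prime to $p$, a unit $f$ on $U_{\bar k}$ defines a character
$$
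\kappa_f:\Delta\to\mu_n,\qquad \kappa_f(\delta)=\delta(f^{1/n})/f^{1/n}.
$$
The inertia group in $A$ of a cusp $x$ has a generator $e_x$ with $\kappa_f(e_x)=\zeta_n^{\operatorname{ord}_x f}$ for all $f$ and $n$. The $\Lambda$-module $A$ is generated by the $e_x$, subject to the single relation $\sum_xe_x=0$. Conjugation by $g\in\Pi$ sends $e_x$ to $\chi(g)e_{gx}$.

**(J) Jacobians.** Let $Y$ be a smooth projective connected curve over an algebraically closed field in which the prime $\ell$ is invertible. Write $V_\ell(Y)$ for the rational Tate module of its Jacobian. It is canonically isomorphic to $\pi_1(Y)^{\rm ab}\otimes_{\hat{\mathbb Z}}\mathbb Q_\ell$. It is unchanged by good reduction to a characteristic other than $\ell$, because the $\ell^\nu$-torsion of the relative Jacobian is finite étale.

**(W) Weil's theorem.** If $Y$ is defined over $\mathbb F_q$, the eigenvalues of Frobenius on $V_\ell(Y)$ are algebraic numbers of absolute value $\sqrt q$.

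**(L) The fixed point formula.** If $h:Y\to Y$ is a nonconstant morphism with $dh\ne1$ at every fixed point, then
$$
\#\operatorname{Fix}(h)=1+\deg h-\operatorname{tr}(h_*\mid V_\ell(Y)).
$$
The condition on $dh$ holds if $dh=0$. It also holds if $h$ is a nontrivial automorphism of finite order prime to the characteristic.

**(F) Frobenius elements** [B, Ch. V, §2]. Let $R$ be a normal domain with fraction field $K$, and let $\bar R$ be its integral closure in $\bar K$. Every homomorphism $s:R\to\mathbb F_q$ extends to $s:\bar R\to\bar{\mathbb F}_q$. For any such extension there is $\phi\in\operatorname{Aut}(\bar K/K)$ with $s(\phi z)=s(z)^q$ for all $z\in\bar R$.

## 3. Traces and cusps

**Lemma 1.** *Let $N\subset\Delta$ be an open subgroup containing $[\Delta,\Delta]$. Let $Y$ and $Y'$ be the smooth projective curves over $\bar k$ with function fields $L^N$ and $(L')^{\alpha(N)}$. For every prime $\ell\ne p$ and every $g\in\Pi$ normalizing $N$,*
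$$
\operatorname{tr}(g\mid V_\ell(Y))=\operatorname{tr}(\alpha(g)\mid V_\ell(Y')).
$$

*Proof.* The maximal unramified abelian pro-$\ell$ extension of $\bar k(Y)$ is Galois and metabelian over $\bar k(X)$, so it lies in $L$. By (J) we obtain an exact sequence
$$
0\to C\to N^{\rm ab}\otimes_\Lambda\mathbb Q_\ell\to V_\ell(Y)\to0,
$$
equivariant for the normalizer of $N$. Here $C$ is spanned by the inertia groups of the finitely many points of $Y$ above the cusps. An open subgroup of $\Pi$ normalizes $N$ and fixes these points, and it acts on $C$ through $\chi$.

On the other hand, no open subgroup acts through $\chi$ on a nonzero vector of $V_\ell(Y)$. To see this, choose a smooth projective model of $Y$ over a finite extension $k_1$ of $k$. A small enough open subgroup of $\Pi$ acts on $V_\ell(Y)$ through the usual action of an open subgroup of $G_{k_1}$. The latter contains a positive power $\phi^d$ of a Frobenius element at a prime of good reduction with residue field $\mathbb F_q$, where $\ell\nmid q$. Then $\chi(\phi^d)=q^d$ in $\mathbb Z_\ell$. By (W), this is not an eigenvalue of $\phi^d$.

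Hence $C$ consists exactly of the vectors on which some open subgroup of $\Pi$ acts through $\chi$. The same description holds for $C'$, so $\alpha(C)=C'$. The induced isomorphism $V_\ell(Y)\to V_\ell(Y')$ intertwines $g$ and $\alpha(g)$. ∎

Taking $N=\Delta$ and $g=1$ shows that $X'$ has genus 0. Since $A'\cong A$ has rank $r-1\ge2$, we also have $r'=r$.

**Lemma 2.** *There are a $G_k$-equivariant bijection $x\mapsto x'$ from the cusps of $U$ to those of $U'$ and a unit $u\in\Lambda^\times$ such that $\alpha(e_x)=u\,e_{x'}$ for all $x$.*

*Proof.* Let $I=\bigcup_x\Lambda e_x$, a closed subset of $A$. For $n$ prime to $p$, let $Y$ be the cover of $X_{\bar k}$ with group $A/nA$. An element $a\in A\setminus nA$ has a fixed point on $Y$ if and only if $a\in I+nA$. By (L), its number of fixed points is $2-\operatorname{tr}(a\mid V_\ell(Y))$. Lemma 1 therefore gives $\alpha(I+nA)=I'+nA'$. Intersecting over $n$ gives $\alpha(I)=I'$.

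So $\alpha(e_x)=u_xe_{x'}$ for some cusp $x'$ and some $u_x\in\Lambda$. Since $e_x$ is part of a basis of $A$, the scalar $u_x$ is a unit. Since $r\ge3$, the generators attached to two distinct cusps of either curve are linearly independent. Thus $x'$ is unique, and $x\mapsto x'$ is injective, hence bijective.

Applying $\alpha$ to $\sum e_x=0$ gives $\sum u_xe_{x'}=0$, so the $u_x$ are all equal. Equivariance follows from the last assertion of (K) and the uniqueness of $x'$. ∎

In particular, if $f$ and $f'$ are units on $U_{\bar k}$ and $U'_{\bar k}$ whose divisors correspond under $x\mapsto x'$, then
$$
\kappa_{f'}(\alpha(\delta))=\kappa_f(\delta)^u\qquad(\delta\in\Delta), \tag{1}
$$
as one checks on the generators $e_x$.

## 4. Counting points on a Fermat curve

Let $K\subset\bar k$ be a finite Galois extension of $k$ over which the cusps of both curves are rational.

A *coordinate* is an isomorphism $t:X_K\to\mathbb P^1_K$ sending three of the cusps to $0,1,\infty$. We write $t'$ for the coordinate on $X'_K$ sending the corresponding three cusps to $0,1,\infty$. If $x$ is a fourth cusp, we call
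$$
(\lambda,\lambda')=(t(x),t'(x'))
$$
a *pair of cross-ratios*. There are finitely many such pairs. Choose a finitely generated normal subring $R\subset K$, with fraction field $K$, in which all these $\lambda$ and $\lambda'$ are units.

If $R$ maps to $\mathbb F_q$, then $q-1$ is prime to $p$. So $z\mapsto z^u$ is a well-defined automorphism of the group $\mathbb F_q^\times$. We put $0^u=0$.

**Proposition 3.** *Let $s:R\to\mathbb F_q$ be a ring homomorphism, with $q\ge5$. Then $z\mapsto z^u$ is a field automorphism of $\mathbb F_q$, and $s(\lambda')=s(\lambda)^u$ for every pair of cross-ratios.*

*Proof.* Put $n=q-1$ and fix a prime $\ell\nmid q$. Extend $s$ and choose $\phi$ as in (F). Then $s$ maps $\mu_n$ isomorphically onto $\mathbb F_q^\times$, so $\phi$ fixes $\mu_n$ pointwise. Let $\Phi\subset\Pi$ be the set of lifts of $\phi$. It is a coset of $\Delta$, and $\alpha(\Phi)$ is the set of lifts of $\phi$ in $\Pi'$.

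*Step 1: values of units.* For $g\in\Phi$ and a unit $f$ on $U_K$, define
$$
f[g]=s\bigl(g(f^{1/n})/f^{1/n}\bigr)\in\mathbb F_q^\times .
$$
This is independent of the choice of root and multiplicative in $f$. It satisfies
$$
f[\delta g]=s(\kappa_f(\delta))\,f[g]\quad(\delta\in\Delta),\qquad\quad c[g]=s(c)\quad(c\in R^\times). \tag{2}
$$
The second formula holds because $c[g]=s(c^{1/n})^{q-1}$. We use the same notation on $U'$.

*Step 2: the trace detects addition.* Let $t$ be a coordinate. The homomorphism
$$
(\kappa_t,\kappa_{1-t}):\Delta\to\mu_n^2
$$
is surjective, as we see by evaluating it on inertia at $t=0$ and $t=1$. Let $N$ be its kernel. Then $L^N$ is generated by $\xi=t^{1/n}$ and $\eta=(1-t)^{1/n}$. It is the function field of the projective Fermat curve
$$
Y:\ \xi^n+\eta^n=1.
$$

Let $g\in\Phi$, and put $\beta=t[g]$ and $\gamma=(1-t)[g]$. Let $\tilde\beta,\tilde\gamma\in\mu_n$ be their preimages under $s$, so that $g\xi=\tilde\beta\xi$ and $g\eta=\tilde\gamma\eta$. In particular $g$ normalizes $N$. Its action on points $Q\in Y(\bar k)$ is determined by $(gf)(gQ)=\phi(f(Q))$, so it is
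$$
(\xi,\eta)\mapsto(\tilde\beta^{-1}\phi(\xi),\ \tilde\gamma^{-1}\phi(\eta)).
$$

The Fermat curve is smooth over $\mathbb Z[1/n]$. By (J), reduction along $s$ identifies $V_\ell(Y)$ with $V_\ell$ of the Fermat curve over $\bar{\mathbb F}_q$. This identification respects the action of $\mu_n^2$ and turns $\phi$ into the $q$-power Frobenius. It therefore turns $g$ into $h_*$, where
$$
h(\xi,\eta)=(\beta^{-1}\xi^q,\ \gamma^{-1}\eta^q).
$$
By (L), $h$ has $1+q-\operatorname{tr}(g\mid V_\ell(Y))$ fixed points.

We now count them directly. A point of the curve with $\xi,\eta\ne0,\infty$ is fixed exactly when $\xi^n=\beta$ and $\eta^n=\gamma$. There are $n^2$ such points if $\beta+\gamma=1$, and none otherwise. Only $3n$ points of the curve have $\xi$ or $\eta$ equal to $0$ or $\infty$. Since $n^2>3n$, we obtain
$$
t[g]+(1-t)[g]=1\iff 1+q-\operatorname{tr}(g\mid V_\ell(Y))>3n. \tag{3}
$$

*Step 3: comparison of the two curves.* By (1), $\alpha(N)$ is the kernel of $(\kappa_{t'},\kappa_{1-t'})$. Applying (3) to both curves and using Lemma 1 gives
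$$
t[g]+(1-t)[g]=1\iff t'[\alpha g]+(1-t')[\alpha g]=1.
$$
By (1) and (2), there are $c,d\in\mathbb F_q^\times$, independent of $g\in\Phi$, such that
$$
t'[\alpha g]=c\,t[g]^u,\qquad (1-t')[\alpha g]=d\,(1-t)[g]^u.
$$
By (2) and the surjectivity in Step 2, the pair $(t[g],(1-t)[g])$ takes every value in $(\mathbb F_q^\times)^2$. Hence
$$
\beta+\gamma=1\iff c\beta^u+d\gamma^u=1\qquad\text{for all }\beta,\gamma\in\mathbb F_q^\times. \tag{4}
$$

If $c\ne1$, take $\beta=1$ and choose $\gamma\ne0$ with $d\gamma^u=1-c$. Then (4) gives $1+\gamma=1$, which is absurd. So $c=1$, and by symmetry $d=1$.

Now (4) shows that $\beta^u+(1-\beta)^u=1$ for all $\beta\in\mathbb F_q$. Taking $\beta=a/(a+b)$ gives $a^u+b^u=(a+b)^u$ whenever $a+b\ne0$. This also holds when $a+b=0$, because $(-1)^u=-1$. So $z\mapsto z^u$ is a field automorphism.

Finally, we have shown that $t'[\alpha g]=t[g]^u$ for every coordinate $t$. Let $(\lambda,\lambda')=(t(x),t'(x'))$ be a pair of cross-ratios. Then $t/\lambda$ is also a coordinate, and the corresponding coordinate on $X'_K$ is $t'/\lambda'$. Dividing the identity for $t$ by the identity for $t/\lambda$ gives $\lambda'[\alpha g]=\lambda[g]^u$. By (2), this says $s(\lambda')=s(\lambda)^u$. ∎

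## 5. Proof of the theorem

### Cross-ratios in characteristic 0

We claim that $\lambda=\lambda'$ for every pair of cross-ratios. Otherwise, by the Nullstellensatz, the finitely generated ring $R[1/(\lambda-\lambda')]$ maps to a number field. Its image is integral at all but finitely many primes, and a number field has infinitely many primes of degree one. So there is a homomorphism $s:R\to\mathbb F_q$, with $q\ge5$ prime, such that $s(\lambda)\ne s(\lambda')$. This contradicts Proposition 3, because a prime field has no nontrivial automorphism.

### Cross-ratios in characteristic $p>0$

We claim that there are $i,j\ge0$ such that
$$
\lambda^{p^i}=(\lambda')^{p^j}\quad\text{for every pair of cross-ratios.} \tag{5}
$$

By the Nullstellensatz, the homomorphisms $s:R\to\bar{\mathbb F}_p$ separate the elements of $R$. Each has finite image, and Proposition 3 applies to every $\mathbb F_q$ with $q\ge5$ containing that image. So $\sigma(z)=z^u$ is an automorphism of $\bar{\mathbb F}_p$, and
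$$
s(\lambda')=\sigma(s(\lambda))
$$
for all $s$ and all pairs. It suffices to show that $\sigma$ agrees with a single integer power of Frobenius on all the values $s(\lambda)$.

If every $\lambda$ is algebraic over $\mathbb F_p$, these values lie in one finite field, and we are done.

Otherwise, fix a pair with $\lambda$ transcendental. By Chevalley's theorem, the image of a dominant morphism from $\operatorname{Spec}R$ to an affine space over $\mathbb F_p$ contains a dense open set. So $s(\lambda)$ takes all but finitely many values in $\bar{\mathbb F}_p$. Also, $\lambda$ and $\lambda'$ are algebraically dependent, since the graph of $\sigma$ contains no dense open subset of the plane. Hence there are an irreducible $P\in\mathbb F_p[Z,W]$ and an integer $b$ such that $P(z,\sigma z)=0$ for all but at most $b$ elements $z\in\bar{\mathbb F}_p$.

Choose $\nu$ with $p^{2\nu}-b>p^\nu\deg P$. On the field with $p^{2\nu}$ elements we can write $\sigma(z)=z^{p^{i-j}}$, where $0\le i,j\le\nu$ and one of $i,j$ is zero. The polynomial $P(T^{p^j},T^{p^i})$ has degree at most $p^\nu\deg P$ and at least $p^{2\nu}-b$ roots, so it is zero. Since one of $i,j$ is zero, this means that $Z^{p^i}-W^{p^j}$ divides $P$. As $P$ is irreducible, the two agree up to a scalar.

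Thus $\sigma(z)=z^{p^{i-j}}$ for all but finitely many $z\in\bar{\mathbb F}_p$. Both sides are additive, so they agree everywhere. This proves (5).

### Descent

Fix a coordinate $t$. If $p>0$, relative Frobenius identifies the cusps of $U$ with those of $U(i)$, equivariantly for $G_k$, and raises their $t$-values to the power $p^i$. The same holds for $U'$ and $U'(j)$, with $t'$ and $p^j$. In this case, replace $U$ and $U'$ by $U(i)$ and $U'(j)$, with $i,j$ as in (5).

In every characteristic we now have a $G_k$-equivariant bijection $x\mapsto x'$ of cusps with $t(x)=t'(x')$. It is induced by the isomorphism
$$
\psi=(t')^{-1}\circ t:X_K\to X'_K.
$$
By equivariance, every $\operatorname{Gal}(K/k)$-conjugate of $\psi$ induces the same bijection of cusps. An isomorphism of projective lines is determined by its values at three points, so every conjugate equals $\psi$. Thus $\psi$ descends to a $k$-isomorphism $X\to X'$. It carries $E$ to $E'$, and hence $U$ to $U'$. ∎

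**Remark.** As noted in [Y3], the theorem fails for $m=1$. For $U=\mathbb P^1_{\mathbb Q}\setminus\{0,1,\infty,\lambda\}$ with $\lambda\in\mathbb Q\setminus\{0,1\}$, fact (K) and a rational point give $\Pi^{(1)}(U)\cong\hat{\mathbb Z}(1)^3\rtimes G_{\mathbb Q}$, independently of $\lambda$.
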